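\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\Leb}{Leb}
\begin{document}

\title{A sharp characterization of $\mu$-equicontinuity on arbitrary compact metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Ramos proved that a topological dynamical system is $\mu$-equicontinuous exactly when almost all of its points are $\mu$-equicontinuity points, provided that Vitali's covering theorem and Lebesgue's density theorem hold in the space. We determine what happens without these hypotheses. The first can be deleted. The second is necessary and sufficient whenever the space contains an arc or is totally disconnected. If one ball in the definition of a $\mu$-equicontinuity point is dilated by the factor $2$, the equivalence holds on every compact metric space, and no smaller factor works. For smaller factors we find, up to null sets, all the sets of such points that a given system has as the metric varies. We deduce a pointwise characterization of discrete spectrum in which the factor $2$ is again optimal.
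\end{abstract}
\tableofcontents

\section{Introduction}

By a topological dynamical system (TDS) we mean a compact metric space $X$ together with a continuous map $T:X\rightarrow X$. The system is equicontinuous when orbits that start close together remain close forever. Given a Borel probability measure $\mu$, there are two ways to ask for this behaviour only from most orbits.

The first is local and goes back to Gilman's work on cellular automata \cite{Gilman}: $x$ is a $\mu$-equicontinuity point if the points whose orbits follow that of $x$ fill almost all of a small ball around $x$. The second is global and is due to Huang-Lu-Ye \cite{HLY}: $(X,T)$ is $\mu$-equicontinuous if it is equicontinuous on compact sets of measure arbitrarily close to one.

The main theorem of Garc\'{\i}a-Ramos \cite{GR} compares the two. If Vitali's covering theorem holds for $(X,\mu)$, then the local property at almost every point implies the global one. If Lebesgue's density theorem holds, then the converse is true. The same hypotheses appear in the version for mean equicontinuity in \cite{GRweak}. Later, Huang-Li-Thouvenot-Xu-Ye \cite{HLTXY} characterized the global notion by bounded complexity, and Barbieri, Garc\'{\i}a-Ramos and Taati \cite{BGT} showed that for cellular automata on countable groups Gilman's condition amounts to orbit balls having positive measure. These results do not describe the local notion when the density theorem fails.

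The density theorem can fail badly \cite{KRS,PRT}. On the other hand, Fremlin \cite{Fremlin} proved that for a given measure it always holds for some compatible metric. Combined with \cite{GR}, this shows that a $\mu$-equicontinuous system has a full measure set of $\mu$-equicontinuity points for \emph{some} metric. It gives no information about the metric we started with.

We prove a characterization that is valid for \emph{every} metric and measure. We insert a dilation factor $\lambda\geq1$ in Gilman's definition, the original being $\lambda=1$, and show that for $\lambda=2$ the local and global notions always agree (Theorem \ref{main}). For $\lambda<2$ the situation is the opposite. There is an obvious lower bound and an obvious upper bound for the set of points with the local property, and up to a null set every Borel set between them occurs for a metric uniformly close to the given one (Theorem \ref{range}). In particular there is a measure preserving $\mu$-equicontinuous homeomorphism without a single $\mu$-equicontinuity point (Example \ref{twist}). For Gilman's original definition and a fixed metric, Vitali's theorem is never needed, and the density theorem is exactly the right hypothesis on spaces that contain an arc or are totally disconnected (Theorem \ref{necessary}).

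Section 2 contains these results. As in \cite{GR}, most of the work is done for maps into a metric space, with no dynamics. The positive part rests on the covering argument used for modified maximal functions \cite{NTV,Sawano,Terasawa}. The main tool for the rest is a construction of metrics with prescribed balls (Proposition \ref{balls}). Section 3 treats invariant measures, $\mu$-sensitivity and discrete spectrum.

The proofs of Theorems \ref{main} and \ref{range} only use that $\{T^{i}\}$ is a family of continuous maps containing the identity, so they also cover semigroup actions.

\section{Equicontinuity and the choice of metric}

We fix a compact metric space $(X,d)$ and a Borel probability measure $\mu$ on $X$ with support $S$. No invariance is assumed in this section. A metric $\rho$ on $X$ is \textbf{compatible} if it induces the same topology as $d$. We write $B_{r}^{\rho}(x):=\{y\mid\rho(x,y)\leq r\}$ and $B_{r}(x):=B_{r}^{d}(x)$. An \textbf{atom} is a point of positive measure.

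Limits as $r\rightarrow0$ are taken along $r=1/n$ in \cite{GR} and along all positive reals in \cite{GRweak}. The reader may fix either convention; all our statements and proofs are valid for both.

\subsection{Equicontinuity}

\begin{definition}
The \textbf{orbit metric} and the \textbf{orbit balls} of a TDS $(X,T)$ are
\[
d_{o}(x,y):=\sup_{i\geq0}d(T^{i}x,T^{i}y),\qquad B_{\varepsilon}^{o}(x):=\{y\mid d_{o}(x,y)\leq\varepsilon\}.
\]
Let $M\subset X$, not necessarily invariant. We call $x\in M$ an \textbf{equicontinuity point of} $T|_{M}$ if for each $\varepsilon>0$ there is $r>0$ with $B_{r}(x)\cap M\subset B_{\varepsilon}^{o}(x)$. When this holds at all points of $M$, $T|_{M}$ is \textbf{equicontinuous}.
\end{definition}

The function $d_{o}$ is lower semicontinuous on $X\times X$. Any two compatible metrics are uniformly equivalent, and hence so are their orbit metrics. For this reason none of the notions below depends on the metric used to define the orbit balls, and we always use $d$ for that purpose.

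\subsection{$\mu$-Equicontinuity}

\begin{definition}[\cite{HLY}]
We call $(X,T)$ $\mu$-\textbf{equicontinuous} if there are compact sets $M$, of measure arbitrarily close to $1$, for which $T|_{M}$ is equicontinuous.
\end{definition}

\begin{definition}\label{point}
Let $\lambda\geq1$ and let $\rho$ be a compatible metric. We say $x$ is a $(\mu,\lambda)$-\textbf{equicontinuity point} for $\rho$ if for every $\varepsilon>0$
\begin{equation}\label{quotient}
\lim_{r\rightarrow0}\frac{\mu(B_{r}^{\rho}(x)\setminus B_{\varepsilon}^{o}(x))}{\mu(B_{\lambda r}^{\rho}(x)\cap B_{\varepsilon}^{o}(x))}=0,
\end{equation}
where the denominators are required to be positive. The set of these points is $E_{\lambda}(\rho)$. We say $x\in S$ is a \textbf{dispersion point} for $\rho$ if for some $\varepsilon>0$
\[
\lim_{r\rightarrow0}\frac{\mu(B_{r}^{\rho}(x)\cap B_{\varepsilon}^{o}(x))}{\mu(B_{r}^{\rho}(x))}=0.
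\]
If no metric is mentioned then $\rho=d$.
\end{definition}

The sets $E_{\lambda}(\rho)$ increase with $\lambda$. For $\lambda=1$, (\ref{quotient}) says that $B_{\varepsilon}^{o}(x)$ has density one at $x$. Thus $E_{1}(d)$ is the set of $\mu$-\textbf{equicontinuity points} of \cite{Gilman,GR}, and at a dispersion point that property fails as strongly as possible.

We will compare $E_{\lambda}(\rho)$ with two sets that do not depend on the metric:
\begin{align*}
L&:=\{x\mid x\text{ is an atom or an equicontinuity point of }T|_{S}\},\\
U&:=\{x\mid\mu(B_{\varepsilon}^{o}(x))>0\text{ for every }\varepsilon>0\}.
\end{align*}
The next two theorems are our main results. Their proofs are completed at the end of Subsection \ref{change}.

\begin{theorem}\label{main}
For every TDS $(X,T)$ and every Borel probability measure $\mu$ the following are equivalent.

1) $(X,T)$ is $\mu$-equicontinuous.

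2) Almost every point is a $(\mu,2)$-equicontinuity point.

3) For some compatible metric, almost every point is a $\mu$-equicontinuity point.

4) $\mu(U)=1$.
\end{theorem}

The implication $3)\Rightarrow1)$ removes the Vitali hypothesis from \cite{GR}. Condition 2) is the new characterization. We do not claim $1)\Rightarrow3)$ as new, since it follows from \cite{Fremlin} and \cite{GR}, and $1)\Leftrightarrow4)$ is elementary and known in other forms (see Lemma \ref{basic}).

\begin{theorem}\label{range}
Let $(X,T)$ be a TDS, $\mu$ a Borel probability measure and $\tau>0$.

1) For every compatible $\rho$ and $\lambda\geq1$ we have $L\subset E_{\lambda}(\rho)\subset U$. If $\lambda\geq2$ then $\mu(U\setminus E_{\lambda}(\rho))=0$.

2) Let $E$ be any Borel set with $L\subset E\subset U$. There is a compatible metric $\rho$, with $d\leq\rho\leq d+\tau$, such that $E_{\lambda}(\rho)$ and $E$ differ by a null set for every $\lambda\in[1,2)$, and almost every point outside $E$ is a dispersion point for $\rho$.

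3) If $\mu$ has no atoms, there is a compatible metric $\rho$, with $d\leq\rho\leq d+\tau$, such that $E_{\lambda}(\rho)=L$ for every $\lambda\in[1,2)$, and every point of $S\setminus L$ is a dispersion point for $\rho$.
\end{theorem}

Part 1), and part 2) with $E=L$, give the counterpart of condition 3) in Theorem \ref{main}.

\begin{corollary}
Almost every point is a $\mu$-equicontinuity point for every choice of compatible metric if and only if almost every point is an atom or an equicontinuity point of $T|_{S}$.
\end{corollary}

\begin{example}
The cellular automaton $(Tx)_{i}=x_{i-1}x_{i-2}$ on $\{0,1\}^{\mathbb{Z}}$ has no equicontinuity points and is $\mu$-equicontinuous for the uniform Bernoulli measure \cite[Example 2.26]{GRca}. So $L=\emptyset$ and $\mu(U)=1$. Depending on the compatible metric, the set of $\mu$-equicontinuity points can have any measure in $[0,1]$, and it can be empty. The same is true of $E_{\lambda}(\rho)$ for $\lambda<2$, so the constant $2$ in Theorem \ref{main} is optimal.
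\end{example}

\subsection{$\mu$-Continuity}

In this subsection and the next, $f$ is a map from $X$ to a metric space $(Y,d_{Y})$ such that
\[
D(x,y):=d_{Y}(f(x),f(y))
\]
is a Borel function on $X\times X$. The space $Y$ need not be separable. We write $B_{\varepsilon}^{f}(x):=\{y\mid D(x,y)\leq\varepsilon\}$.

\begin{definition}\label{general}
The map $f$ is $\mu$-\textbf{Lusin} if there are compact sets $M$, of measure arbitrarily close to $1$, for which $f|_{M}$ is continuous. Replacing $B_{\varepsilon}^{o}$ by $B_{\varepsilon}^{f}$ in Definition \ref{point} defines the set $E_{\lambda}(\rho)$ of $(\mu,\lambda)$-\textbf{continuity points} of $f$, and the dispersion points of $f$. In this setting
\begin{align*}
L&:=\{\text{atoms}\}\cup\{x\in S\mid\forall\varepsilon>0\ \exists r>0:\ \mu(B_{r}(x)\setminus B_{\varepsilon}^{f}(x))=0\},\\
U&:=\{x\in S\mid\forall\varepsilon>0:\ \mu(B_{\varepsilon}^{f}(x))>0\}.
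\end{align*}
\end{definition}

For $R\subset X\times X$ let $R[x]:=\{y\mid(x,y)\in R\}$. If $R$ is Borel then $x\mapsto\mu(R[x])$ is Borel, by Fubini's theorem. In particular $L$ and $U$ are Borel sets.

The link between separability and balls of positive measure in the following lemma is standard; compare \cite{VZP,GRweak,BGT}.

\begin{lemma}\label{basic}
1) $L\subset E_{\lambda}(\rho)\subset U$ for all $\lambda\geq1$ and all compatible $\rho$.

2) For every $\varepsilon>0$, $U$ has a countable partition into Borel sets of $D$-diameter at most $\varepsilon$.

3) $f$ is $\mu$-Lusin if and only if $\mu(U)=1$.
\end{lemma}

\begin{proof}
1) At an atom $x$ the denominator in (\ref{quotient}) is at least $\mu(\{x\})$, and the numerator is at most $\mu(B_{r}^{\rho}(x)\setminus\{x\})$, which tends to $0$. At the other points of $L$ the denominator is positive and the numerator vanishes for small $r$. The second inclusion holds because the denominators are required to be positive.

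2) Let $N\subset U$ be a maximal set whose points are at mutual $D$-distance greater than $\varepsilon/2$. The sets $B_{\varepsilon/4}^{f}(z)$, $z\in N$, are disjoint and have positive measure, so $N$ is countable. By maximality the sets $U\cap B_{\varepsilon/2}^{f}(z)$ cover $U$, and it remains to make them disjoint.

3) Suppose $M$ is compact and $f|_{M}$ is continuous. For $x\in M$, each $B_{\varepsilon}^{f}(x)$ contains a neighbourhood of $x$ in $M$. Hence the support of $\mu|_{M}$ is contained in $U$, and $\mu(U)\geq\mu(M)$.

Conversely, let $\mu(U)=1$ and $\kappa>0$. By 2) and regularity, for each $m\geq1$ there are finitely many disjoint compact sets of $D$-diameter at most $1/m$ whose union $M_{m}$ has measure greater than $1-\kappa2^{-m}$. Sufficiently close points of $M_{m}$ belong to the same one of these sets. So the restriction of $f$ to $\bigcap_{m}M_{m}$ is continuous, and this compact set has measure at least $1-\kappa$.
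\end{proof}

The next lemma replaces the density theorem. Its proof adapts the argument for the weak type inequality of the modified centred maximal function, which is due to Nazarov-Treil-Volberg \cite{NTV} with dilation $3$, and to Sawano \cite{Sawano} and Terasawa \cite{Terasawa} with dilation $2$. The constant $2$ is known to be optimal for that inequality.

\begin{lemma}\label{two}
Let $A\subset X$ be Borel. For almost every $x\in A$ we have $\mu(B_{r}(x)\cap A)>0$ for all $r>0$, and
\[
\lim_{r\rightarrow0}\frac{\mu(B_{r}(x)\setminus A)}{\mu(B_{2r}(x)\cap A)}=0.
\]
\end{lemma}

\begin{proof}
Up to a null set $A$ is a countable union of compact sets, and the quotient can only increase when $A$ shrinks. So we may assume that $A$ is compact. The positivity holds on the support of $\mu|_{A}$. Fix $t>0$ and let $N$ be the set of $x\in A$ such that
\[
\mu(B_{r}(x)\setminus A)>t\,\mu(B_{2r}(x)\cap A)
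\]
for arbitrarily small $r>0$. It suffices to show that the outer measure $\mu^{\ast}(N)$ is zero.

Let $\delta>0$, and for each $x\in N$ choose such a radius $r_{x}<\delta$. As balls are closed, $N$ is the increasing union of the sets
\[
N_{j}:=\{x\in N\mid\mu(B_{r_{x}}(x)\setminus A)>t\,\mu(B_{(2+1/j)r_{x}}(x)\cap A)\}.
\]
Fix $j$ and put $\theta=1+1/j$. For $i=0,1,\ldots$ in turn, consider the balls $B_{r_{x}}(x)$ with $x\in N_{j}$ and $\delta\theta^{-i-1}\leq r_{x}<\delta\theta^{-i}$ that miss all the balls selected earlier, and select a maximal disjoint family of them. The selected balls are disjoint and have positive measure, so their set of centres $F$ is countable. For $x\in N_{j}$ the ball $B_{r_{x}}(x)$ meets a selected ball $B_{r_{z}}(z)$ with $r_{x}\leq\theta r_{z}$, and then $d(x,z)\leq(2+1/j)r_{z}$. Therefore
\begin{align*}
\mu^{\ast}(N_{j})&\leq\sum_{z\in F}\mu(B_{(2+1/j)r_{z}}(z)\cap A)\leq\frac{1}{t}\sum_{z\in F}\mu(B_{r_{z}}(z)\setminus A)\\
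&\leq\frac{1}{t}\,\mu\{y\mid0<d(y,A)\leq\delta\}.
\end{align*}
Since $\mu^{\ast}$ is continuous along increasing unions, the same bound holds for $\mu^{\ast}(N)$. It tends to $0$ with $\delta$.
\end{proof}

\begin{theorem}\label{dilated}
For every compatible $\rho$ we have $\mu(U\setminus E_{2}(\rho))=0$. Hence $f$ is $\mu$-Lusin if and only if almost every point is a $(\mu,2)$-continuity point.
\end{theorem}

\begin{proof}
For each $m$ take the partition of Lemma \ref{basic} with diameters at most $1/m$, and apply Lemma \ref{two}, in the space $(X,\rho)$, to each of its members $A$. If $x\in A$ and $\varepsilon\geq1/m$ then $A\subset B_{\varepsilon}^{f}(x)$, so the quotient of Lemma \ref{two} bounds the one in (\ref{quotient}). Only countably many null sets are discarded. The second assertion now follows from Lemma \ref{basic}.
\end{proof}

\subsection{Changes of metric}\label{change}

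We call $R\subset X\times X$ a \textbf{relation} if it is closed, symmetric and contains the diagonal $\Delta$. For $V\subset X\times X$ let $\mesh(V):=\sup\{d(x,y)\mid(x,y)\in V\}$. The next result says that the triangle inequality puts almost no restriction on the shape of small balls, and that a shape can be kept while the radius changes by a factor of almost $2$.

\begin{proposition}\label{balls}
Let $R_{n}$ be relations with $\mesh(R_{n})\rightarrow0$, let $O_{n}\supset R_{n}$ be open sets, and let $\tau>0$. There are a compatible metric $\rho$ with $d\leq\rho\leq d+\tau$, integers $n_{1}<n_{2}<\cdots$, and reciprocals of integers $r_{1}>r_{2}>\cdots$ with $r_{k}/r_{k+1}\rightarrow2$, such that
\begin{equation}\label{sandwich}
R_{n_{k}}[x]\subset B_{r}^{\rho}(x)\subset O_{n_{k}}[x]\quad\text{for all }x\in X\text{ and }r_{k+1}\leq r<r_{k}.
\end{equation}
\end{proposition}

\begin{proof}
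Fix an integer $q\geq1/\tau$ and put
\[
r_{k}:=\frac{1}{2^{k}q+1},\qquad a_{k}:=r_{k}-r_{k+1},\qquad b_{k}:=2r_{k+1}-r_{k}.
\]
Then $a_{k},b_{k}>0$, $a_{k}+b_{k}=r_{k+1}$, and $\sum_{j\geq k}a_{j}=r_{k}\leq\min\{1,\tau\}$.

Give $X\times X$ the maximum metric and let $h_{n}$ be the distance to $R_{n}$. It is symmetric and $1$-Lipschitz, and $h_{n}\leq d\leq\mesh(R_{n})+2h_{n}$. By compactness there is $0<\eta_{n}<1/n$ with $V_{n}:=\{h_{n}<2\eta_{n}\}\subset O_{n}$. Define
\[
u_{n}:=\min\{1,\max\{0,h_{n}/\eta_{n}-1\}\}.
\]
This function is symmetric and $(1/\eta_{n})$-Lipschitz. It vanishes on $R_{n}\cup\{d\leq\eta_{n}\}$ and equals $1$ outside $V_{n}$. Since $\mesh(V_{n})\rightarrow0$, we can choose inductively a subsequence $(n_{k})$ such that, writing $k$ for the index $n_{k}$ in $R,O,V,\eta,u$,
\[
\mesh(V_{k})\leq b_{k}\min\{1,\eta_{1},\ldots,\eta_{k-1}\}.
\]
It follows that the sets $V_{k}$ decrease to $\Delta$, and that on $V_{k}$
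\begin{equation}\label{inside}
d\leq r_{k+1},\qquad d/\eta_{j}\leq b_{k}\ \text{ and }\ u_{j}=0\quad\text{for }j<k.
\end{equation}

Let $\sigma:=\sum_{j\geq1}a_{j}u_{j}$. It is continuous, symmetric, zero on $\Delta$ and bounded by $r_{1}$. Outside $V_{k}$ we have
\begin{equation}\label{outside}
u_{j}=1\quad\text{for }j\geq k,\qquad\text{and hence }\sigma\geq r_{k}.
\end{equation}

We claim that $\sigma(x,z)\leq\sigma(x,y)+\sigma(y,z)$. We may assume $x\neq y$ and $y\neq z$. Let $k\geq0$ be the least integer such that neither $(x,y)$ nor $(y,z)$ is in $V_{k+1}$. If $k=0$ then $\sigma(x,z)\leq r_{1}\leq\sigma(x,y)$. Otherwise, exchanging $x$ and $z$ if necessary, we have $(x,y)\in V_{k}$. By (\ref{outside}), $u_{j}(y,z)=1\geq u_{j}(x,z)$ for $j>k$. Using (\ref{inside}) for $j<k$ we get
\[
\sigma(x,z)-\sigma(y,z)\leq\sum_{j<k}a_{j}\frac{d(x,y)}{\eta_{j}}+a_{k}\leq b_{k}+a_{k}=r_{k+1}\leq\sigma(x,y).
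\]
This proves the claim.

Thus $\rho:=\max\{d,\sigma\}$ is a metric with $d\leq\rho\leq d+\tau$. It is compatible because it is continuous and dominates $d$. On $R_{k}$ we have $u_{j}=0$ for $j\leq k$ and $d\leq r_{k+1}$, so $\rho\leq r_{k+1}$. Outside $O_{k}$ we have $\rho\geq r_{k}$ by (\ref{outside}). This is (\ref{sandwich}).
\end{proof}

\begin{lemma}\label{criterion}
Let $\rho$ be given by Proposition \ref{balls} and let $x\in S$. Suppose that for some $\varepsilon>0$ and all large $n$
\begin{equation}\label{dominate}
\mu(O_{n}[x]\cap B_{\varepsilon}^{f}(x))\leq\frac{1}{n}\,\mu(R_{n}[x]\setminus B_{\varepsilon}^{f}(x)).
\end{equation}
Then $x$ is a dispersion point for $\rho$, and $x\notin E_{\lambda}(\rho)$ for every $\lambda\in[1,2)$.
\end{lemma}

\begin{proof}
For large $k$ and $r,r^{\prime}\in[r_{k+1},r_{k})$, (\ref{sandwich}) gives
\[
\mu(B_{r^{\prime}}^{\rho}(x)\cap B_{\varepsilon}^{f}(x))\leq\frac{1}{n_{k}}\,\mu(B_{r}^{\rho}(x)\setminus B_{\varepsilon}^{f}(x)).
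\]
Taking $r^{\prime}=r$ proves the first assertion. If $\lambda<2$ and $k$ is large we can take $r=r_{k+1}$ and $r^{\prime}=\lambda r$. At this $r$ the quotient in (\ref{quotient}) has denominator zero or is at least $n_{k}$.
\end{proof}

We now choose the relations. Balls centred in $E$ will be close to the cells of a refining sequence of partitions; finite partitions are also the starting point of \cite{Fremlin}. Balls centred in $U\setminus E$ will be dominated by a few sets of small total measure, a mechanism familiar from counterexamples to the density theorem such as the one in \cite{KRS}. Here these sets have to be found inside a given measure space, far from the centre with respect to $D$, and without disturbing the points of $E$.

\begin{theorem}\label{realize}
Let $E$ be a Borel set with $L\subset E\subset U$ and let $\tau>0$. There is a compatible metric $\rho$, with $d\leq\rho\leq d+\tau$, such that almost every point of $E$ is in $E_{1}(\rho)$, and almost every point outside $E$ is a dispersion point that belongs to no $E_{\lambda}(\rho)$ with $\lambda<2$.
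\end{theorem}

\begin{proof}
Let $Z:=U\setminus E$. A point $x\in Z$ lies in $S\setminus L$. So it is not an atom, and there is a least integer $m(x)\geq1$ such that
\[
\mu(B_{r}(x)\setminus B_{2/m(x)}^{f}(x))>0\quad\text{for all }r>0.
\]
The function $m$ is Borel. Let $\mathcal{P}_{n}$ be finite Borel partitions of $E$ into sets of $d$-diameter at most $1/n$, with $\mathcal{P}_{n+1}$ refining $\mathcal{P}_{n}$.

\emph{The relations.} Fix $n$. By Lemma \ref{basic} there are disjoint non-empty Borel sets $Q_{1},\ldots,Q_{t}\subset Z$ (possibly $t=0$) with $\mu(Z\setminus\bigcup_{j}Q_{j})\leq2^{-n}$, such that $m$ has a constant value $m_{j}$ on $Q_{j}$, and $Q_{j}$ has $d$-diameter at most $1/n$ and $D$-diameter at most $1/m_{j}$. Pick $z_{j}\in Q_{j}$. Since $z_{j}$ is not an atom, there is $0<s_{j}\leq1/n$ with $\mu(B_{s_{j}}(z_{j}))\leq2^{-n}/t$. Choose a compact set of positive measure
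\[
H_{j}\subset B_{s_{j}}(z_{j})\setminus B_{2/m_{j}}^{f}(z_{j}).
\]
The union $H$ of the $H_{j}$ has measure at most $2^{-n}$, and by the triangle inequality
\begin{equation}\label{far}
H_{j}\cap B_{1/m(x)}^{f}(x)=\emptyset\quad\text{for }x\in Q_{j}.
\end{equation}
By regularity there are compact sets $C_{j}\subset Q_{j}\setminus H$ and $K_{P}\subset P\setminus H$, for $P\in\mathcal{P}_{n}$, with
\[
\mu\Big(Z\setminus\bigcup_{j}C_{j}\Big)\leq3\cdot2^{-n},\qquad\mu\Big(E\setminus\bigcup_{P}K_{P}\Big)\leq2\cdot2^{-n}.
\]
Define
\[
R_{n}:=\Delta\cup\bigcup_{P\in\mathcal{P}_{n}}(K_{P}\times K_{P})\cup\bigcup_{j=1}^{t}\big((C_{j}\times H_{j})\cup(H_{j}\times C_{j})\big).
\]
This is a relation of mesh at most $2/n$. The sets $K_{P}$, $C_{j}$ and $H$ are pairwise disjoint, so
\[
R_{n}[x]=K_{P}\ \text{ for }x\in K_{P},\qquad R_{n}[x]=\{x\}\cup H_{j}\ \text{ for }x\in C_{j}.
\]
As $i\rightarrow\infty$ the open $1/i$-neighbourhoods $O$ of $R_{n}$ decrease to $R_{n}$, so $\mu(O[x]\setminus R_{n}[x])$ decreases to $0$ for every $x$. We take for $O_{n}$ one of them for which
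\[
N_{n}:=\{x\mid\mu(O_{n}[x]\setminus R_{n}[x])>\mu(R_{n}[x])/n>0\}
\]
has measure at most $2^{-n}$. Let $\rho$ be given by Proposition \ref{balls}.

\emph{Points outside $E$.} By the Borel-Cantelli lemma, almost every $x\in Z$ lies, for all large $n$, in one of the sets $C_{j}$ of stage $n$ and outside $N_{n}$. With $\varepsilon=1/m(x)$, (\ref{far}) and $\mu(\{x\})=0$ give
\[
\mu(O_{n}[x]\cap B_{\varepsilon}^{f}(x))\leq\mu(O_{n}[x]\setminus R_{n}[x])\leq\frac{\mu(H_{j})}{n}=\frac{\mu(R_{n}[x]\setminus B_{\varepsilon}^{f}(x))}{n}.
\]
So Lemma \ref{criterion} applies to $x$. If $x\in S\setminus U$ then some $B_{\varepsilon}^{f}(x)$ is null, and the same conclusion is immediate.

\emph{Points of $E$.} The cells $P\in\mathcal{P}_{n}$ with $\mu(P\setminus K_{P})>\mu(P)/n$ have total measure at most $2n2^{-n}$. By Borel-Cantelli again, for almost every $x\in E$ and all large $n$, the cell $P=P_{n}(x)$ containing $x$ satisfies
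\[
x\in K_{P},\qquad\mu(K_{P})\geq(1-1/n)\mu(P)>0,\qquad\mu(O_{n}[x]\setminus K_{P})\leq\mu(P)/n.
\]
Let $A\subset E$ be Borel. For such $x$, large $k$, $n=n_{k}$ and $r_{k+1}\leq r<r_{k}$, (\ref{sandwich}) yields
\[
\frac{\mu(B_{r}^{\rho}(x)\setminus A)}{\mu(B_{r}^{\rho}(x))}\leq\frac{1}{1-1/n}\left(\frac{\mu(P_{n}(x)\setminus A)}{\mu(P_{n}(x))}+\frac{1}{n}\right).
\]
The partitions $\mathcal{P}_{n}$ increase and generate the Borel sets of $E$. By the martingale convergence theorem, the right side tends to $0$ for almost every $x\in A$. So $A$ has $\rho$-density one at almost all of its points. By Lemma \ref{basic}, for each $i$ the set $E$ is a countable union of Borel sets $A$ of $D$-diameter at most $1/i$, and $A\subset B_{1/i}^{f}(x)$ for $x\in A$. Hence almost every point of $E$ is in $E_{1}(\rho)$.
\end{proof}

If $D$ is lower semicontinuous then the sets $B_{\varepsilon}^{f}(x)$ are closed. An open set is null exactly when it misses $S$, so in this case $L$ consists of the atoms and the continuity points of $f|_{S}$. If moreover there are no atoms, $L$ can be realized with no exceptional set.

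\begin{theorem}\label{exact}
Suppose that $D$ is lower semicontinuous and $\mu$ has no atoms, and let $\tau>0$. There is a compatible metric $\rho$, with $d\leq\rho\leq d+\tau$, such that every point of $S\setminus L$ is a dispersion point and $E_{\lambda}(\rho)=L$ for all $\lambda\in[1,2)$.
\end{theorem}

\begin{proof}
Let $\Sigma_{m}$ be the set of $x\in S$ such that every neighbourhood of $x$ contains $y,z\in S$ with $D(y,z)>2/m$. These sets are compact and their union is $S\setminus L$.

Fix $n$ and put $\delta_{1}=1/n$. For $m=1,\ldots,n$ we proceed as follows. Given $\delta_{m}$, consider the open symmetric set
\[
W_{m}:=\{(x,y)\mid D(x,y)>1/m,\ d(x,y)<\delta_{m}\}.
\]
For each $x\in\Sigma_{m}$ there is $y\in S$ with $(x,y)\in W_{m}$. So there are closed neighbourhoods $C$ of $x$ and $H$ of $y$ with $C\times H\subset W_{m}$, and $\mu(H)>0$. Finitely many of the sets $C$ cover $\Sigma_{m}$. The union of the corresponding sets $C\times H$ and $H\times C$ is a compact symmetric set $G_{m}\subset W_{m}$, and there is $c_{m}>0$ with
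\[
\mu(G_{m}[x])\geq c_{m}\quad\text{for all }x\in\Sigma_{m}.
\]
Since $X$ is compact and there are no atoms, we can choose $0<\delta_{m+1}<\delta_{m}$ with $\mu(B_{\delta_{m+1}}(x))\leq c_{m}/n$ for all $x\in X$. Now define
\[
R_{n}:=\Delta\cup\bigcup_{m=1}^{n}G_{m},\qquad O_{n}:=\{d<\delta_{n+1}\}\cup\bigcup_{m=1}^{n}W_{m}.
\]
We have $\mesh(R_{n})\leq1/n$. Let $\rho$ be given by Proposition \ref{balls}.

Let $x\in\Sigma_{m}$ and $n\geq m$. If $y\in O_{n}[x]$ and $D(x,y)\leq1/m$, then $(x,y)\notin W_{i}$ for $i\leq m$, and therefore $d(x,y)<\delta_{m+1}$. Thus $\mu(O_{n}[x]\cap B_{1/m}^{f}(x))\leq c_{m}/n$. On the other hand $R_{n}[x]\setminus B_{1/m}^{f}(x)$ contains $G_{m}[x]$. So (\ref{dominate}) holds with $\varepsilon=1/m$, and Lemmas \ref{criterion} and \ref{basic} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{range}]
Following \cite{GR}, let $f$ be the identity map from $(X,d)$ to $(X,d_{o})$. It is $\mu$-Lusin exactly when $(X,T)$ is $\mu$-equicontinuous. Since $D=d_{o}$ is lower semicontinuous and dominates $d$, the sets $L$ and $U$ of Definition \ref{general} are those of the system.

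Part 1) of Theorem \ref{range} follows from Lemma \ref{basic} and Theorem \ref{dilated}. Parts 2) and 3) follow from Theorems \ref{realize} and \ref{exact}.

In Theorem \ref{main}, $1)\Leftrightarrow4)$ is Lemma \ref{basic} and $1)\Leftrightarrow2)$ is Theorem \ref{dilated}. The inclusion $E_{1}(\rho)\subset U$ gives $3)\Rightarrow4)$, and Theorem \ref{realize} with $E=U$ gives $4)\Rightarrow3)$.
\end{proof}

We do not know whether the metric in condition 3) of Theorem \ref{main} can always be chosen bi-Lipschitz equivalent to $d$.

\subsection{Lebesgue's density theorem}

We return to the fixed metric $d$ and to $\lambda=1$. By \textbf{Lebesgue's density theorem} for $(X,d,\mu)$ we mean the statement that, for each Borel set $A$, the quotient $\mu(A\cap B_{r}(x))/\mu(B_{r}(x))$ tends to $1$ at almost every $x\in A$.

\begin{theorem}\label{necessary}
Suppose that $X$ contains an arc or is totally disconnected. The following are equivalent.

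1) Lebesgue's density theorem holds for $(X,d,\mu)$.

2) For every continuous $T:X\rightarrow X$, the system is $\mu$-equicontinuous if and only if almost every point is a $\mu$-equicontinuity point.
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ The ``if'' part is contained in Theorem \ref{main}. The ``only if'' part is in \cite{GR}; it also follows by applying 1) to the members of the partitions in Lemma \ref{basic}.

$2)\Rightarrow1)$ Suppose that 1) fails for a Borel set $A$. Let $A^{\prime}$ be the set of $x\in A\cap S$ where the quotient does not tend to $1$. The quotient is Borel in $x$ and right continuous in $r$, so $A^{\prime}$ is Borel. It has positive measure and contains no atoms.

If $X$ contains an arc, let $J=[0,1]$. Taking one of two disjoint subarcs, we get an embedding $\gamma:J\rightarrow X$ with $\mu(A^{\prime}\setminus\gamma(J))>0$. If $X$ is totally disconnected, let $J=\{0\}\cup\{2^{-i}\mid i\geq0\}$. As $X$ is infinite and compact there is an embedding $\gamma:J\rightarrow X$, and $\mu(A^{\prime}\setminus\gamma(J))>0$ because $J$ is countable. In both cases choose a compact set $K\subset A^{\prime}\setminus\gamma(J)$ of positive measure, and put $F:=K\cup\gamma(J)$.

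Consider the function on $F$ that equals $0$ on $K$ and $\min\{2t,1\}$ at $\gamma(t)$. It has a continuous extension $g_{1}:X\rightarrow J$. In the first case this is Tietze's theorem. In the second case it holds because a non-empty closed subset of a totally disconnected compact metric space is a retract \cite[Section 7]{Kechris}. There is also a continuous $g_{2}:X\rightarrow J$ whose zero set is $F$. In the first case take $\min\{1,d(\cdot,F)\}$. In the second, split $X\setminus F$ into countably many disjoint clopen sets and use the value $2^{-i}$ on the $i$th one.

Let $g:=\max\{g_{1},g_{2}\}$ and $T:=\gamma\circ g$. Then $g^{-1}(0)=K\cup\{\gamma(0)\}$ and
\[
T^{n}x=\gamma(\min\{2^{n-1}g(x),1\})\quad\text{for }n\geq1.
\]
The compact sets $M_{i}:=\{g=0\}\cup\{g\geq2^{-i}\}$ increase to $X$, and on $M_{i}$ we have $T^{n}=T^{i+1}$ for all $n>i$. So $(X,T)$ is $\mu$-equicontinuous.

Orbits starting in $g^{-1}(0)$ end at the fixed point $\gamma(0)$, and all other orbits end at $\gamma(1)$. Let $\varepsilon>0$ be smaller than $d(\gamma(0),\gamma(1))$ and $d(\gamma(0),K)$. Then $B_{\varepsilon}^{o}(x)\subset K\subset A$ for every $x\in K$. Since $K\subset A^{\prime}$, no point of $K$ is a $\mu$-equicontinuity point, and 2) fails.
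\end{proof}

\begin{remark}
Some assumption on the topology of $X$ is needed. Cook \cite{Cook} constructed a non-degenerate metric continuum whose only continuous self-maps are the identity and the constants. There 2) holds for every metric and measure. Take $\mu$ without atoms and a compact set $K$ of positive measure that is nowhere dense in $S$. For $f=1_{K}$ we have $K\cap L=\emptyset$, so Theorem \ref{realize} with $E=L$ gives a metric for which 1) fails.
\end{remark}

\section{Invariant measures and discrete spectrum}

From now on $\mu$ is $T$-invariant. We ask whether invariance or ergodicity can take the place of the density theorem.

\subsection{$\mu$-Sensitivity}

\begin{definition}[\cite{CJ,HLY}]
The system is $\mu$-\textbf{sensitive} if there is $\varepsilon>0$ such that $\mu\times\mu$-almost every pair $(x,y)$ satisfies $d(T^{n}x,T^{n}y)\geq\varepsilon$ for some $n>0$.
\end{definition}

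For such a system every $B_{\varepsilon/3}^{o}(x)$ is null, so $U=\emptyset$. Huang-Lu-Ye \cite{HLY} proved that if $\mu$ is ergodic and the system is not $\mu$-sensitive, then $T|_{S}$ is equicontinuous, so $L=S$. Hence $L=U$ for ergodic measures, and the metric plays no role. In particular their theorem shows that the criterion of \cite{GR} (an ergodic system is $\mu$-sensitive exactly when it has no $\mu$-equicontinuity points) needs no hypothesis on the space. Invariance alone is not enough.

\begin{example}\label{twist}
Let $X=(\mathbb{R}/\mathbb{Z})^{2}$ and $T(a,\theta)=(a,\theta+a)$. Let $\mu=\nu\times\Leb$, where the probability measure $\nu$ is carried by $\mathbb{Q}/\mathbb{Z}$ and gives positive mass to each of its points. Then $\mu$ is invariant, and the system is $\mu$-equicontinuous and not $\mu$-sensitive. Nevertheless there are compatible metrics $\rho$, uniformly as close as we wish to the flat metric, for which every point is a dispersion point and $E_{\lambda}(\rho)=\emptyset$ for all $\lambda<2$.
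\end{example}

\begin{proof}
The map rotates each circle $\{a\}\times\mathbb{R}/\mathbb{Z}$. So it preserves $\mu$ and is equicontinuous on finite unions of these circles. Hence it is $\mu$-equicontinuous, $\mu(U)=1$, and it is not $\mu$-sensitive. The measure has full support and no atoms. If $a\neq a^{\prime}$, some positive multiple of $a-a^{\prime}$ is at distance at least $1/4$ from $0$, so $d_{o}((a,\theta),(a^{\prime},\theta))\geq1/4$. Thus $L=\emptyset$, and part 3) of Theorem \ref{range} applies.
\end{proof}

\subsection{$\mu$-Mean equicontinuity}

The \textbf{Besicovitch pseudometric}
\[
d_{b}(x,y):=\limsup_{n\rightarrow\infty}\frac{1}{n}\sum_{i=0}^{n-1}d(T^{i}x,T^{i}y)
\]
is a Borel function. Let $B_{\varepsilon}^{b}(x)$ denote its closed balls, and $f_{b}$ the projection of $X$ onto the associated metric space. For compatible metrics $\rho,\rho^{\prime}$ and $\varepsilon>0$ there is $C$ with $\rho\leq\varepsilon+C\rho^{\prime}$. So a change of metric replaces $d_{b}$ by a uniformly equivalent pseudometric, and again we may keep $d_{b}$ fixed.

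The system is $\mu$-\textbf{mean equicontinuous} if $f_{b}$ is $\mu$-Lusin, and its $\mu$-\textbf{mean equicontinuity points} are the $(\mu,1)$-continuity points of $f_{b}$ \cite{GRweak}. By Lemma \ref{basic}, if these points have full measure then the system is $\mu$-mean equicontinuous; the Vitali hypothesis of \cite{GRweak} is not needed. It is proved in \cite{GRweak} that an ergodic TDS is $\mu$-mean equicontinuous if and only if it has discrete spectrum. Theorem \ref{dilated} therefore gives the following.

\begin{corollary}\label{spectrum}
An ergodic TDS on an arbitrary compact metric space has discrete spectrum if and only if, for almost every $x$ and every $\varepsilon>0$,
\[
\lim_{r\rightarrow0}\frac{\mu(B_{r}(x)\setminus B_{\varepsilon}^{b}(x))}{\mu(B_{2r}(x)\cap B_{\varepsilon}^{b}(x))}=0,
\]
the denominators being positive.
\end{corollary}

In contrast with the previous subsection, ergodicity does not allow us to lower the constant.

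\begin{theorem}
There are an ergodic TDS with discrete spectrum and a compatible metric $\rho$ such that, for the map $f_{b}$, the set $E_{\lambda}(\rho)$ is null for every $\lambda<2$. In particular the $\mu$-mean equicontinuity points form a null set, and the constant $2$ in Corollary \ref{spectrum} is optimal.
\end{theorem}

\begin{proof}
Fix an irrational $\alpha$. The Borel subsets of $\mathbb{R}/\mathbb{Z}$, modulo null sets, form a complete metric space with distance $\Leb(A\triangle A^{\prime})$. For an arc $I$ and a word $w\in\{0,1\}^{\{-n,\ldots,n\}}$, consider the condition
\begin{equation}\label{generic}
\Leb\{t\in I\mid1_{A}(t+i\alpha)=w_{i}\text{ for }|i|\leq n\}>0.
\end{equation}
It is an open condition on $A$, since the left side is continuous. It is also dense: for a short subarc $I^{\prime}\subset I$ the arcs $I^{\prime}+i\alpha$, $|i|\leq n$, are disjoint, and we can redefine $1_{A}$ to be $w_{i}$ on them. Baire's theorem, applied with rational arcs, gives a Borel set $A$ satisfying (\ref{generic}) for all $I$ and $w$. In particular $0<\Leb(A)<1$.

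Let $T$ be the shift on $X=\{0,1\}^{\mathbb{Z}}$, with $d(x,y)=2^{-\min\{|i|\,:\,x_{i}\neq y_{i}\}}$. Let $\mu$ be the image of $\Leb$ under $\pi(t):=(1_{A}(t+i\alpha))_{i\in\mathbb{Z}}$. The system is a factor of an irrational rotation, so it is ergodic and has discrete spectrum. By (\ref{generic}) $\mu$ has full support. It has no atoms, since an ergodic measure with an atom is carried by a periodic orbit.

The function $c(u):=\Leb(A\triangle(A-u))$ is continuous and has integral $2\Leb(A)(1-\Leb(A))>0$. So there are $\varepsilon>0$ and an arc $I_{0}$ on which $c>\varepsilon$. By the theorems of Birkhoff and Fubini, for almost every $t$ we have
\[
d_{b}(\pi(t),\pi(t+u))\geq c(u)>\varepsilon\quad\text{for almost every }u\in I_{0}.
\]
Fix such a $t$ and let $r>0$. By (\ref{generic}) with $I=t+I_{0}$, the set of $u\in I_{0}$ with $\pi(t+u)\in B_{r}(\pi(t))$ has positive measure. Hence $\mu(B_{r}(\pi(t))\setminus B_{\varepsilon}^{b}(\pi(t)))>0$ for all $r>0$, and $\pi(t)\notin L$. Thus $\mu(L)=0$, and Theorem \ref{realize} with $f=f_{b}$ and $E=L$ provides the metric.
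\end{proof}

\end{document}
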